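\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\aop}{\textsc{And}-\textsc{Or} path}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Oh}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{claim}{\par\smallskip\noindent\textit{Claim:}}{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}}{\par\smallskip}

\title{Faster Circuits for Finite Automata:\\ A Depth and Formula Size Trichotomy for Regular Languages}
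\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a circuit with two-input gates can simulate $n$ steps of a fixed finite automaton.
Parallel prefix computation gives depth $\Oh(\log_2 n)$, with a factor that depends on the automaton,
while the carry automaton of binary addition admits the optimum factor $1$.
We determine all regular languages that admit this factor over the basis $\{\land,\lor,\neg\}$.
In particular, every star-free language has circuits of depth $\log_2 n+\Oh(\log_2\log_2 n)$,
and hence formulas of size $n(\log_2 n)^{\Oh(1)}$.
This yields a decidable trichotomy: the formula size of a regular language is bounded,
linear up to a polylogarithmic factor, or at least quadratic.
In the last case, the optimum factor is that of the hardest group in the stable semigroup of the language.
The proof uses a constant number of layers of \aop s with non-uniform arrival times.
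For counter-free automata, we compute all $n$ states in depth $\log_2 n+\Oh(\log_2\log_2 n)$ with linear size and fanout two.
This improves the known depth bound for fanout two even in the case of addition.
\end{abstract}

\section{Introduction}

A language $L$ over a finite alphabet defines, for each $n$, the Boolean function that tests whether a word
$x_1x_2\dotsm x_n$ belongs to $L$.
Let $D_L(n)$ be the minimum depth of a circuit for this function that consists of negations and two-input
\textsc{And} and \textsc{Or} gates, and let $F_L(n)\le 2^{D_L(n)}$ be the minimum size of a formula for it.
If $L$ is regular, then $D_L(n)=\Oh(\log_2 n)$.
If the function depends on a constant fraction of the letters, then $D_L(n)\ge \log_2 n-\Oh(1)$.
We want to know when this lower bound is asymptotically attained and, more generally,
what determines the factor in front of $\log_2 n$.
For formulas, the same question concerns the exponent of $n$.

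\subsection{Applications of Automaton Simulation}

A chain of $n$ identical cells, each passing a bounded amount of information to the next, is an unrolled finite automaton.
The standard example is the ripple-carry adder.
Its state is the carry bit, and each pair of input bits sets this bit, clears it or leaves it unchanged.
These three maps form a monoid without non-trivial groups.
Such monoids are called \textbf{aperiodic}, and automata with an aperiodic transition monoid are called \textbf{counter-free}.

Counter-free automata accept exactly the star-free languages \cite{Schuetzenberger},
which are also the languages definable in first-order logic on words \cite{MP}.
Examples are correct bracketings with bounded nesting depth and path problems in grids of bounded height (see \cite{AGS}).
Every automaton whose transitions preserve a linear order on the states is counter-free, e.g., a saturating counter.

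\subsection{Previous Work}

Ladner and Fischer \cite{LF} simulate any finite automaton with linear size and logarithmic depth.
For a state set $Q$, multiplying transition matrices in a balanced tree gives depth
$(1+\lceil\log_2|Q|\rceil)\log_2 n+\Oh(1)$.
A first-order definition of quantifier rank $k$ gives depth $k\log_2 n+\Oh(1)$.
Chandra, Fortune and Lipton \cite{CFL} construct circuits of constant depth, unbounded fan-in and almost linear size
for aperiodic monoids. These circuits reuse intermediate results, so their size bound does not carry over to formulas.
We know of no earlier bound $D_L(n)\le C\log_2 n+o(\log_2 n)$ or $F_L(n)=\Oh(n^C)$ in which one constant $C$ serves all star-free languages.

Much more is known for the carry automaton.
Khrapchenko \cite{Khr67} obtained depth $\log_2 n+\Oh(\sqrt{\log_2 n})$, and Grinchuk \cite{Grinchuk} obtained
$\log_2 n+\log_2\log_2 n+\Oh(1)$.
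Brenner and Hermann \cite{BH} allowed each input $t_i$ an arrival time $a(t_i)$.
They achieved delay $\log_2 W+\Oh(\log_2\log_2 n)$, where $W=\sum_i 2^{a(t_i)}$ is the weight of the inputs.
Adders of linear size were improved by Brenner and Silvanus \cite{BS} and, with fanout two, by Held and Spirkl \cite{HS}.
Table~\ref{tab} compares the linear-size constructions with ours.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Reference & Automata & Upper bound on depth & Fanout\\
\toprule
\cite{LF} & all & $\Oh(\log_2 n)$, factor depends on automaton & unbounded\\
\cite{Khr67} & carry & $\log_2 n+\Oh(\sqrt{\log_2 n})$ & unbounded\\
\cite{BS} & carry & $\log_2 n+(1+o(1))\log_2\log_2 n$ & unbounded\\
\cite{HS} & carry & $\log_2 n+\Oh(\sqrt{\log_2 n})$ & 2\\
Here & all counter-free & $\log_2 n+\Oh(\log_2\log_2 n)$ & 2\\
\bottomrule
\end{tabular}
\caption{Circuits of size $\Oh(n)$ that compute all $n$ states of an automaton.}
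\label{tab}
\end{table}

Regular languages have been classified under several complexity measures.
Barrington et al.\ \cite{BCST} characterize those in $\mathrm{AC}^0$, and G\"oller and Manuel \cite{GM} prove a trichotomy for circuit size.
Two such results are closest to ours.
Ahlbach, Usatine and Pippenger \cite{AUP} show that the depth needed to simulate an automaton is either bounded or $\Theta(\log_2 n)$,
which leaves the factor undetermined.
Aaronson, Grier and Schaeffer \cite{AGS} show that the quantum query complexity of a regular language is bounded,
$\sqrt n$ up to a polylogarithmic factor, or linear; see Lee and Santha \cite{LS} for further work on semigroup products in that model.
Quantum query complexity gives lower bounds on formula size, but a quantum algorithm does not provide a small formula.

\subsection{Our Contribution}

We show that every star-free language $L$ satisfies
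\[
  D_L(n)\le \log_2 n+\Oh(\log_2\log_2 n)\quad\text{and}\quad F_L(n)\le n(\log_2 n)^{\Oh(1)}\,.
\]
The same holds for every regular language in $\mathrm{AC}^0$,
while every other regular language needs depth $2\log_2 n-\Oh(1)$ and formula size $\Omega(n^2)$ for infinitely many $n$.
The term $\log_2\log_2 n$ cannot be avoided: already the words with at least two ones need formulas of size
$\Omega(n\log_2 n)$ \cite{Krichevskii}.
A formula of size $F$ can be evaluated with $\Oh(\sqrt F)$ quantum queries \cite{Reichardt},
so our bound implies the query bound of \cite{AGS} for star-free languages, up to the exponent of the logarithm.

For the remaining regular languages, we prove that the leading factor of the depth and the exponent of the formula size
are those of a group associated with the language.
Both equal $2$ if all associated groups are $2$-groups.
We do not determine them for other groups.
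The constants in our $\Oh$-terms depend on the language, and we have not tried to make them small.

The idea we take from Brenner and Hermann \cite{BH} is that an \aop{} need not wait for its latest input:
its delay is governed by the total weight of its inputs.
We decompose the computation of an automaton into a constant number of layers
such that each layer increases the total weight by a polylogarithmic factor only.
The decomposition follows the induction on states and letters that Wilke \cite{Wilke} used to translate counter-free automata into temporal logic.
We combine it with the standard device of assigning a factor of a word to the dyadic interval whose midpoint it crosses,
which Childs et al.\ \cite{Childs} applied to a particular star-free language.

Section~\ref{sec:prelim} fixes the model, the building blocks and the notion of weight.
Section~\ref{sec:monoids} contains the main step, the reduction from monoids to their groups.
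In Section~\ref{sec:languages}, we classify the regular languages.
Section~\ref{sec:prefix} computes all states with linear size and fanout two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Formulation}

We write $\N=\{0,1,2,\dotsc\}$ and $\ell(n):=\log_2(4n)$.
Thus $\log_2\ell(n)\ge1$ for $n\ge 1$, and $\log_2\ell(n)=\log_2\log_2 n+\Oh(1)$ for $n\ge2$.

We consider circuits over $\Omega_0=\{\land,\lor,\neg\}$ and over $\Omega_1=\Omega_0\cup\{\oplus\}$.
A statement that names no basis holds for each of the two.
Constants are freely available, and negations do not count towards the length of a path.
The size of a circuit is its number of gates.
The size of a formula is its number of non-constant leaves, and for several outputs we add the sizes of their formulas.

A \textbf{signal} $y$ with values in a finite set $X$ consists of one wire $[y=x]$ for each $x\in X$, exactly one of which is true.
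Circuits need to be correct only on such inputs.
Every fixed map between finite sets then has formulas of constant size over $\{\land,\lor\}$.
Any other fixed encoding of the letters changes $D_L$ by an additive constant and $F_L$ by a constant factor.

\begin{definition}
Let input signals $x_1,\dotsc,x_n$ have \textbf{arrival times} $a(x_i)\in\N$.
The \textbf{delay} of a circuit is the maximum of $a(x_i)+l$ over all $i$ and all paths with $l$ gates from a wire of $x_i$ to an output.
It is $0$ if there is no such path.
\end{definition}

All semigroups in this paper are finite.
A \textbf{group in} a semigroup $S$ is a subset that forms a group under the multiplication of $S$; its neutral element may be any idempotent.
The semigroup is aperiodic if all groups in it are trivial.
Simulating an automaton amounts to multiplying in its transition monoid, so we study the following problem.

\begin{problem}[Monoid Product Optimization Problem]
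Fix a monoid $M$. Given signals $x_1,\dotsc,x_n$ with values in $M$ and with arrival times,
find a circuit of minimum delay that computes $x_1x_2\dotsm x_n$.
\end{problem}

Let $D_M(n)$ and $F_M(n)$ be the minimum depth and the minimum formula size of this product.
For a monoid or a language $X$, put
\[
 \delta(X):=\limsup_{n\to\infty}\frac{D_X(n)}{\log_2 n}\quad\text{and}\quad
 \sigma(X):=\limsup_{n\to\infty}\frac{\log_2(1+F_X(n))}{\log_2 n}\,.
\]

\subsection{Recursive Circuit Construction}

We assemble our circuits from three kinds of operations, each with at least one argument.
\begin{itemize}
\item A \textbf{local operation} is an arbitrary function of a bounded number of signals.
\item A \textbf{selection} $\first(y_1,\dotsc,y_m)$ takes signals with values in a common set containing a blank symbol $\bot$.
      It returns the leftmost value other than $\bot$, and $\bot$ if there is none.
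\item A \textbf{group product} multiplies any number of signals with values in a group.
\end{itemize}
An \textbf{expression} is a rooted tree whose leaves are labeled with inputs and whose inner nodes are labeled with operations.

\begin{definition}\label{def:simple}
Let $\G$ be a class of finite groups.
A family of functions $f_n\colon X^n\to Y$, $n\ge1$, is \textbf{$\G$-simple} if there is a constant $\kappa$ such that
each $f_n$ is computed by an expression with the following properties:
\begin{itemize}
\item its height is at most $\kappa$, and each input labels at most $\ell(n)^\kappa$ leaves,
\item each signal has at most $\kappa$ values, and each local operation has at most $\kappa$ arguments,
\item each group product uses a group isomorphic to a member of $\G$.
\end{itemize}
\end{definition}

For $n=2^h$, the \textbf{dyadic intervals} are $\{1,\dotsc,n\}$ and all intervals obtained from it by repeated halving.
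If $|I|\ge2$, we denote the left and right half of $I$ by $I^-$ and $I^+$, and we call the boundary between them the \textbf{midpoint} of $I$.

\begin{rem}\label{rem:compose}
When expressions are substituted into an expression, heights add and numbers of occurrences multiply.
We use this in two ways.

(a) A constant signal is a local operation applied to any input.
So we may append up to $n$ constants to the inputs, at most doubling the number of occurrences of each input.
If appending a neutral element does not change a function, it therefore suffices to construct expressions for $n=2^h$ with $h\ge1$.

(b) Suppose that for each dyadic interval $I$, a signal $y_I$ is obtained by a local operation from a fixed list of $\G$-simple families,
applied to the inputs in $I$ or in its halves.
Each input lies in $h+1\le\ell(n)$ dyadic intervals.
Hence the expressions for the $y_I$ have bounded height, and all of them together contain each input $\ell(n)^{\Oh(1)}$ times.
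Both properties are preserved if we feed these signals into $\G$-simple functions of $\Oh(n)$ arguments,
using each signal a bounded number of times.
\end{rem}

\subsection{Delay and Weight}

To treat all leading factors at once, we add a parameter to the weight used in \cite{BH}.

\begin{definition}
For $\gamma\ge1$, the \textbf{weight} of a signal $y$ with arrival time $a(y)$ is $W_\gamma(y):=2^{a(y)/\gamma}$.
We write $W_\gamma$ for the total weight of the inputs.
A monoid $M$ has \textbf{rate} $\gamma$ if there is a constant $K$ such that, for all $n$ and all arrival times,
the product of $n$ elements of $M$ can be computed with delay at most
\[ \gamma\log_2 W_\gamma+K\log_2\ell(n)\,. \]
\end{definition}

Taking all arrival times to be $0$, rate $\gamma$ implies $D_M(n)\le\gamma\log_2 n+\Oh(\log_2\ell(n))$.
The trivial group has rate $1$.

\begin{theorem}[Brenner and Hermann \cite{BH}]\label{thm:BH}
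Let $m\ge3$, and let Boolean inputs $t_0,\dotsc,t_{m-1}$ have arrival times in $\N$.
The \aop{} $t_0\lor(t_1\land(t_2\lor(\dots t_{m-1})\dots))$ has a formula over $\{\land,\lor\}$ with delay at most
\[ \log_2 W_1+\log_2\log_2 m+\log_2\log_2\log_2 m+4.3 \]
in which each input occurs $\Oh(\log_2 m)$ times.
\end{theorem}

The last assertion is the fanout analysis in Section~4 of \cite{BH}.
For $m\ge500$, all gates of their circuit have fanout $1$, and the inputs have fanout $\Oh(\log_2 m)$.
For smaller $m$, the circuit has bounded size and can be unfolded.

\begin{lemma}\label{lem:select}
For every $\gamma\ge1$, a selection of $m$ signals has formulas over $\{\land,\lor\}$ with delay
$\gamma\log_2W_\gamma+\Oh(\log_2\ell(m))$, each of which contains every input wire $\Oh(\ell(m))$ times.
\end{lemma}
\begin{proof}
We may assume $m\ge2$. Fix a value $x$ and set $p_i:=[y_i=\bot]$.
Set $g_i:=[y_i=x]$ if $x\ne\bot$ or $i=m$, and $g_i:=0$ otherwise. Then
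\[ [\first(y_1,\dotsc,y_m)=x]=g_1\lor\big(p_1\land(g_2\lor(\dots(p_{m-1}\land g_m)\dots))\big)\,. \]
Give $g_i$ and $p_i$ the arrival time of $y_i$.
This \aop{} has $2m-1$ inputs of total weight at most $2W_1$.
The lemma follows from Theorem~\ref{thm:BH} and $W_1\le (W_\gamma)^\gamma$.
\end{proof}

\section{Bounding the Delay of Monoid Products}\label{sec:monoids}

The goal of this section is the following statement.

\begin{theorem}\label{thm:rate}
Let $\gamma\ge1$. A monoid $M$ has rate $\gamma$ if and only if every group in $M$ has rate $\gamma$.
\end{theorem}

\begin{rem}
Arrival times are needed in our proof even if one is interested in depth alone.
The inductive step replaces the $n$ inputs by $n-1$ signals $y_I$, one for each dyadic interval $I$ with $|I|\ge2$,
and multiplies these in an automaton with fewer states.
In the aperiodic case, $y_I$ is ready at time $\log_2|I|+\Oh(\log_2\ell(n))$.
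An induction hypothesis on depth would make us wait for the latest $y_I$, so each step would cost another $\log_2 n$.
But $\sum_I|I|=n\log_2 n$, so the step increases the total weight by a factor of only $\ell(n)^{\Oh(1)}$.
\end{rem}

We derive Theorem~\ref{thm:rate} from a structural statement, which also controls formula size and fanout.
Maps act from the right, so $uv$ means first $u$, then $v$.
For a set $A$ of maps $Q\to Q$, let $\langle A\rangle$ be the monoid it generates,
and let $\pi_A$ be the family of product functions $A^n\to\langle A\rangle$.
For a monoid $M$, let $\G(M)$ be the class of homomorphic images of groups in $M$.

\begin{theorem}\label{thm:simple}
Let $Q$ be a finite non-empty set, and let $A$ be a set of maps $Q\to Q$ with $\id\in A$.
Then $\pi_A$ is $\G(\langle A\rangle)$-simple.
\end{theorem}

We begin with a standard fact which ensures that the induction creates no new groups.

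\begin{lemma}\label{lem:lift}
If $M'$ is a homomorphic image of a submonoid of $M$, then $\G(M')\subseteq\G(M)$.
\end{lemma}
\begin{proof}
Let $H$ be a group in $M'$. Its preimage is a semigroup that is mapped onto $H$.
Let $T$ be an inclusion-minimal subsemigroup of the preimage that is mapped onto $H$.
For $t\in T$, the sets $tT$ and $Tt$ are subsemigroups of $T$ that are mapped onto $H$.
So $tT=Tt=T$ for all $t\in T$, which means that $T$ is a group.
\end{proof}

Next, we show how to stop a product at a position that depends on the input.
Let $B$ be a set of maps with $\id\in B$, and let $c\notin B$.
For a word $x$ over $B\cup\{c\}$, let $\pre(x)\in\langle B\rangle$ be the product of the letters before the first $c$,
and let $\suf(x)$ be the product of the letters after the last $c$.
If $c$ does not occur, both denote the product of all letters.

\begin{lemma}\label{lem:stop}
If $\pi_B$ is $\G$-simple, then so are $\pre$ and $\suf$.
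\end{lemma}
\begin{proof}
By Remark~\ref{rem:compose}~(a), we may assume $n=2^h$ with $h\ge1$.
For an interval $I$, let $P(I)$ be the product of the letters in $I$ after replacing each $c$ by $\id$.
This is $\G$-simple by assumption.
Whether $c$ occurs in $I$ is decided by a selection of signals that are blank exactly for the letters other than $c$.
For each dyadic interval $I$ with $|I|\ge2$, define
\[
 z_I:=\begin{cases}
   \bot & \text{if $c$ does not occur in $I$},\\
   \id & \text{if $c$ occurs in $I^-$},\\
   P(I^-) & \text{otherwise}.
 \end{cases}
\]
For $j=1,\dotsc,h$, let $z_j$ be the selection of the signals $z_I$ with $|I|=2^j$, listed from left to right.

Suppose that the first $c$ is at position $p$.
Then $z_j=z_I$ for the dyadic interval $I$ of length $2^j$ that contains $p$.
Hence $z_j=P(I^-)$ if $p\in I^+$, and $z_j=\id$ otherwise.
The intervals $I^-$ with $p\in I^+$, taken by decreasing length, partition $\{1,\dotsc,p-1\}$ from left to right. Therefore
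\begin{equation}\label{eq:pre}
 \pre(x)=z_hz_{h-1}\dotsm z_1\,.
\end{equation}
Since $\id\in B$, there is a constant $r\ge1$ such that each element of $\langle B\rangle$ is a product of exactly $r$ letters from $B$.
We expand each $z_j$ in this way by local operations, treating $\bot$ as $\id$, and evaluate (\ref{eq:pre}) by $\pi_B$ on $rh$ letters.
A final local operation returns $P(\{1,\dotsc,n\})$ instead if $c$ does not occur.
By Remark~\ref{rem:compose}~(b), $\pre$ is $\G$-simple.

For $\suf$, exchange $I^-$ and $I^+$, select from right to left, and form the product $z_1z_2\dotsm z_h$.
\end{proof}

Now let $c\in A$ be a map that is not a permutation, and put $B:=A\setminus\{c\}$ and $Q':=Qc\subsetneq Q$.
For $u\in\langle B\rangle$, the map $uc$ sends $Q$ into $Q'$.
Let $\rho(u)\colon Q'\to Q'$ be its restriction to $Q'$, and put
\[ A':=\{\rho(u)\mid u\in\langle B\rangle\}\cup\{\id_{Q'}\}\,. \]

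\begin{lemma}\label{lem:step}
If $\pi_B$ and $\pi_{A'}$ are $\G$-simple, then so is $\pi_A$.
\end{lemma}
\begin{proof}
Again, let $n=2^h$ with $h\ge1$. Let $p_1<\dots<p_k$ be the positions of $c$ in $x=(x_1,\dotsc,x_n)$.
Let $u_0,\dotsc,u_k\in\langle B\rangle$ be the products of the possibly empty stretches before, between and after these positions.
Thus $u_0=\pre(x)$ and $u_k=\suf(x)$.
If $k=0$, the product of all letters is $u_0$. If $k\ge1$, we have for all $q\in Q$
\begin{equation}\label{eq:split}
 q\,x_1\dotsm x_n=\big((q\,u_0c)\,R\big)u_k\,,\quad\text{where }R:=\rho(u_1)\dotsm\rho(u_{k-1})\,.
\end{equation}
We write $\pre(I)$ and $\suf(I)$ for the values on the letters in an interval $I$.
For each dyadic interval $I$ with $|I|\ge2$, define the signal
\[
 y_I:=\begin{cases}
  \rho\big(\suf(I^-)\pre(I^+)\big) & \text{if $c$ occurs in both $I^-$ and $I^+$},\\
  \id_{Q'} & \text{otherwise}.
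 \end{cases}
\]
\begin{claim}
The product of the $y_I$, ordered by the midpoints of the intervals, equals $R$.
\end{claim}
\begin{claimproof}
For $1\le i<k$, let $I_i$ be the smallest dyadic interval containing $p_i$ and $p_{i+1}$.
Then $p_i$ is the last position of $c$ in $I_i^-$, and $p_{i+1}$ is the first one in $I_i^+$. So $y_{I_i}=\rho(u_i)$.
The midpoint of $I_i$ lies between $p_i$ and $p_{i+1}$, so the intervals $I_1,\dotsc,I_{k-1}$ are distinct and appear in this order.
Conversely, suppose that $c$ occurs in both halves of $I$.
Its last position in $I^-$ and its first position in $I^+$ are $p_i$ and $p_{i+1}$ for some $i$, and then $I=I_i$.
Hence all other factors are $\id_{Q'}$, and the claim holds.
\end{claimproof}

By Lemma~\ref{lem:stop} and Remark~\ref{rem:compose}~(b), applying $\pi_{A'}$ to the $n-1$ signals $y_I$ gives a $\G$-simple family.
By (\ref{eq:split}), one local operation computes $x_1\dotsm x_n$ from its value, from $\pre(x)$ and $\suf(x)$, and from the test whether $c$ occurs.
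\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We use lexicographic induction on $(|Q|,|A|)$.
If all maps in $A$ are permutations, then $\langle A\rangle$ is a group, and one group product suffices.
Otherwise, define $c$, $B$, $Q'$ and $A'$ as above.
The induction hypothesis applies to $(Q,B)$ and to $(Q',A')$.
The monoid $\langle B\rangle$ is a submonoid of $\langle A\rangle$.
The monoid $\langle A'\rangle$ is the image, under restriction to $Q'$, of the submonoid generated by the maps $uc$ with $u\in\langle B\rangle$.
By Lemma~\ref{lem:lift}, both $\pi_B$ and $\pi_{A'}$ are $\G(\langle A\rangle)$-simple, and Lemma~\ref{lem:step} applies.
\end{proof}

Every monoid $M$ acts faithfully on itself by right multiplication.
So the product in $M$ is $\G(M)$-simple. It remains to follow the weights through an expression.

\begin{lemma}\label{lem:weights}
If the product in $M$ is $\G$-simple and all groups in $\G$ have rate $\gamma\ge1$, then $M$ has rate $\gamma$.
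\end{lemma}
\begin{proof}
Take an expression as in Definition~\ref{def:simple}.
It has $N\le n\ell(n)^\kappa$ leaves, so each operation has at most $N$ arguments.
We realize the operations from the leaves to the root,
and use the delay of the circuit for a node $v$ as its arrival time $a(v)$ at its parent.
There is a constant $K$ such that every inner node $v$ can be realized with
\begin{equation}\label{eq:node}
 a(v)\le\gamma\log_2\Big(\sum_{u\text{ child of }v}W_\gamma(u)\Big)+K\log_2\ell(N)\,.
\end{equation}
Indeed, local operations have bounded depth, and selections are covered by Lemma~\ref{lem:select}.
For group products, we use the assumption and the fact that there are only finitely many groups of order at most $\kappa$ up to isomorphism.

By (\ref{eq:node}), the weight of a node is at most $\ell(N)^{K/\gamma}$ times the total weight of its children.
The leaves have total weight at most $\ell(n)^\kappa W_\gamma$, and the height is at most $\kappa$.
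So the root has weight at most $\ell(N)^{\kappa K/\gamma}\ell(n)^\kappa W_\gamma$, and its delay is at most
\[ \gamma\log_2W_\gamma+\kappa K\log_2\ell(N)+\gamma\kappa\log_2\ell(n)\,. \]
Since $\ell(N)\le(\kappa+1)\ell(n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
A circuit for the product in $M$ also multiplies in every group in $M$.
Conversely, assume that all groups in $M$ have rate $\gamma$.
Then so do their homomorphic images: choose a preimage of each input, multiply, and map the result back, at constant additional delay.
Now apply Theorem~\ref{thm:simple} and Lemma~\ref{lem:weights}.
\end{proof}

\begin{corollary}\label{cor:aperiodic}
Let $M$ be an aperiodic monoid. For arbitrary arrival times, the product of $n$ elements of $M$ has formulas over $\{\land,\lor\}$
with delay $\log_2W_1+\Oh(\log_2\ell(n))$ in which each input wire occurs $\ell(n)^{\Oh(1)}$ times.
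\end{corollary}
\begin{proof}
Apply the proof of Lemma~\ref{lem:weights} with $\gamma=1$. All group products are constants.
Local operations and selections are realized by formulas over $\{\land,\lor\}$.
By Lemma~\ref{lem:select}, each of the at most $\kappa$ levels multiplies the number of occurrences by $\Oh(\ell(N))$.
\end{proof}

\section{Constructing Fast Circuits for Regular Languages}\label{sec:languages}

Let $L\subseteq\Sigma^*$ be regular, and let $\eta$ be the morphism from $\Sigma^*$ onto its syntactic monoid.
By definition, $\eta(w)\ne\eta(w')$ holds if and only if there are words $u,v$ such that exactly one of $uwv$ and $uw'v$ lies in $L$.
We then say that $(u,v)$ \textbf{separates} $\eta(w)$ and $\eta(w')$.
The subsets of the syntactic monoid form a finite semigroup, so there is an $s\ge1$ with $\eta(\Sigma^s)=\eta(\Sigma^{2s})$.
The set $S:=\eta(\Sigma^s)$ is the \textbf{stable semigroup} of $L$, and it satisfies $SS=S$.
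For each $y\in S$, we fix a word $w_y\in\Sigma^s$ with $\eta(w_y)=y$.
We call $S$ \textbf{locally trivial} if $eye=e$ for all $y\in S$ and all idempotents $e\in S$.
This implies that $S$ is aperiodic.

\begin{theorem}\label{thm:trichotomy}
Let $L$ be a regular language with stable semigroup $S$. Over the basis $\Omega_0$, the following holds.
\begin{enumerate}
\item[(i)] If $S$ is locally trivial, then $D_L(n)$ and $F_L(n)$ are bounded.
\item[(ii)] If $S$ is aperiodic, but not locally trivial, then
 \[ D_L(n)\le\log_2n+\Oh(\log_2\log_2n)\quad\text{and}\quad F_L(n)\le n(\log_2n)^{\Oh(1)}\,. \]
 On an infinite arithmetic progression of lengths, $F_L(n)=\Omega(n)$ and $D_L(n)\ge\log_2n-\Oh(1)$.
\item[(iii)] If $S$ is not aperiodic, then $F_L(n)=\Omega(n^2)$ and $D_L(n)\ge2\log_2n-\Oh(1)$ on an infinite arithmetic progression of lengths.
 If all groups in $S$ are $2$-groups, then $D_L(n)\le2\log_2n+\Oh(\log_2\log_2n)$.
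\end{enumerate}
\end{theorem}

The semigroup $S$ can be computed from an automaton for $L$, so the case is decidable.
It is aperiodic for every star-free language \cite{Schuetzenberger}, and it is aperiodic if and only if $L\in\mathrm{AC}^0$ \cite{BCST}.
Our second theorem describes the growth in all unbounded cases.

\begin{theorem}\label{thm:factor}
Let $L$ be a regular language whose stable semigroup $S$ is not locally trivial. Over each of the bases $\Omega_0$ and $\Omega_1$,
\[ \delta(L)=\max\big\{1,\max_G\delta(G)\big\}\quad\text{and}\quad\sigma(L)=\max\big\{1,\max_G\sigma(G)\big\}\,, \]
where $G$ ranges over the groups in $S$.
\end{theorem}

Both proofs use the following reduction.

\begin{rem}\label{rem:blocks}
Cut a word of length $n$ into $q=\lfloor n/s\rfloor$ blocks of length $s$ and a shorter rest.
Local operations map the blocks to $S$.
Membership in $L$ is then a local function of the rest and of a product of $q$ elements in the monoid $S^1:=S\cup\{1\}$.
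Every non-trivial group in $S^1$ lies in $S$, since its neutral element is a power of any other element.
\end{rem}

We first supply the bounds for groups that Theorem~\ref{thm:rate} requires.

\begin{lemma}\label{lem:twogroups}
Every $2$-group has rate $2$ over $\Omega_0$ and rate $1$ over $\Omega_1$.
\end{lemma}
\begin{proof}
Let $\gamma=2$ for $\Omega_0$ and $\gamma=1$ for $\Omega_1$, so that the sum of two bits modulo $2$ has depth $\gamma$.
By Kraft's inequality, there is a binary tree in which each input $x_i$ has depth at most $\lceil\log_2W_\gamma-a(x_i)/\gamma\rceil$.
Adding along this tree gives delay at most $\gamma\log_2W_\gamma+\gamma$. So $\mathbb Z_2$ has rate $\gamma$.

By Lemma~\ref{lem:weights}, it remains to show that the product in a $2$-group $G$ is $\{\mathbb Z_2\}$-simple.
We use induction on $|G|$, the trivial group being clear.
Otherwise, $G$ has a central subgroup $Z$ of order $2$. Fix a representative of each coset of $Z$, and let $n=2^h$.
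For a dyadic interval $I$, let $x_I$ be the product of its inputs, and let $r_I$ be the representative of $x_IZ$.
The induction hypothesis for $G/Z$ shows that $r_I$ is $\{\mathbb Z_2\}$-simple.
Put $z_I:=x_Ir_I^{-1}$ if $|I|=1$, and $z_I:=r_{I^-}r_{I^+}r_I^{-1}$ otherwise.
These elements lie in $Z$. As $Z$ is central, induction on $|I|$ gives $x_I=r_I\prod_Jz_J$,
where $J$ runs over the dyadic intervals contained in $I$.
For $I=\{1,\dotsc,n\}$, this is a group product in $Z$ followed by a local operation, and Remark~\ref{rem:compose}~(b) applies.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $G$ be a group and $\gamma\ge1$.
\begin{enumerate}
\item[(a)] If $\gamma>\delta(G)$, then $G$ has rate $\gamma$.
\item[(b)] If $\gamma>\sigma(G)$, there is a constant $C$ with the following property.
If signals $x_1,\dotsc,x_n$ with values in $G$ have formulas of sizes at most $\omega_1^\gamma,\dotsc,\omega_n^\gamma$, where all $\omega_i>0$,
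then their product has formulas of size at most $C(\sum_i\omega_i)^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), put $\omega_i:=W_\gamma(x_i)$. In both parts, let $W:=\sum_i\omega_i$, and let $k\ge2$ be an integer to be chosen.
Partition $(0,W]$ into consecutive left-open intervals of lengths $\omega_1,\dotsc,\omega_n$.
Call $x_i$ a separator if its interval contains one of the points $jW/k$ with $1\le j\le k$.
There are at most $k$ separators, and $x_n$ is one of them.
The other inputs form at most $k$ maximal runs, each with fewer than $n$ inputs and with $\sum\omega_i\le W/k$.
We compute the products of the runs recursively.
Then we multiply the at most $2k$ runs and separators by a fixed circuit for $2k$ factors, setting unused factors to the neutral element.

(a) Since $\gamma>\delta(G)$, we can choose $k$ with $d:=D_G(2k)\le\gamma\log_2k$.
We show by induction on $n$ that the delay is at most $\gamma\log_2W+d$.
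Each separator arrives by time $\gamma\log_2W$.
Each run is ready by time $\gamma\log_2(W/k)+d\le\gamma\log_2W$.
The final circuit adds at most $d$.

(b) Choose $k$ with $F_G(4k)\le k^\gamma$, and put $\mu:=k^{\gamma-1}/2$.
In smallest formulas for $4k$ factors, there are at least $2k$ factors whose wires occur at most $\mu$ times in total.
Fixing the other factors to the neutral element gives formulas for $2k$ factors in which each factor occurs at most $\mu$ times.
With $C:=2\mu$, induction on $n$ bounds the size by
\[ \mu\Big(\sum_i\omega_i^\gamma+kC(W/k)^\gamma\Big)\le\mu W^\gamma+\frac C2W^\gamma=CW^\gamma\,.\qedhere \]
\end{proof}

The lower bounds come from standard restrictions to the \textsc{Or} function and to modular counting; compare \cite{AUP,AGS}.

\begin{lemma}\label{lem:lower}
If $S$ is not locally trivial, then $F_L(n)=\Omega(n)$ on an infinite arithmetic progression.
If $S$ is not aperiodic, then over $\Omega_0$ we have $F_L(n)=\Omega(n^2)$ on an infinite arithmetic progression.
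\end{lemma}
\begin{proof}
Let $e,y\in S$ with $e$ idempotent and $t:=eye\ne e$, and let $(u,v)$ separate $e$ and $t$.
Since $et=te=t$, replacing any one of the $q$ blocks of $uw_e^qv$ by $w_t$ changes membership in $L$.
So a formula for length $sq+|uv|$ contains a wire from each block.

Now let $g\ne e$ be an element of order $p$ of a group in $S$ with neutral element $e$, and let $(u,v)$ separate $e$ and $g$.
For $z\in\{0,1\}^q$, let $f(z)$ test membership of the word obtained from $uw_e^qv$ by replacing the $i$th block by $w_g$ whenever $z_i=1$.
Each input wire becomes a constant, a variable $z_i$ or its negation.
So $f$ has a formula of size at most $F_L(sq+|uv|)$.
The value $f(z)$ depends only on the number of ones modulo $p$, and it differs for the residues $0$ and $1$.

Khrapchenko \cite{Khr71} proved the following.
If $f$ takes one value on a non-empty set $X$ and the other value on a non-empty set $Y$,
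and $E$ is the set of pairs in $X\times Y$ at Hamming distance $1$,
then every formula for $f$ over $\Omega_0$ has size at least $|E|^2/(|X||Y|)$.
Let $k$ be the largest multiple of $p$ with $k\le q/2$, and let $X$ and $Y$ consist of the vectors with $k$ and $k+1$ ones.
The bound is then $(q-k)(k+1)=\Omega(q^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
The lower bounds follow from Lemma~\ref{lem:lower} and $F_L(n)\le2^{D_L(n)}$.
By Theorem~\ref{thm:rate} and Lemma~\ref{lem:twogroups}, the monoid $S^1$ has rate $1$ if $S$ is aperiodic,
and rate $2$ if all groups in $S$ are $2$-groups.
With Remark~\ref{rem:blocks}, this gives the upper bounds in (ii) and (iii).

For (i), we recall the usual argument that $xyz=xz$ for all $x,y,z\in S$.
Since $SS=S$, we can write $x$ as a product of $|S|+2$ elements of $S$.
Two proper non-empty prefixes of this product have the same value $a$, so $x=ab$ and $a=am$ with $a,b,m\in S$.
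Some power $e$ of $m$ is idempotent, and $x=aeb$. Likewise, $z=a'fb'$ with $f$ idempotent.
For every $t\in S$, local triviality gives $etf=et(fef)=(etfe)f=ef$.
Hence $xyz=aefb'=xz$.
So membership in $L$ depends only on the first block, the last block and the rest, i.e., on fewer than $3s$ letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Lemma~\ref{lem:lower} gives $\delta(L)\ge\sigma(L)\ge1$.
Let $G$ be a group in $S$, and choose a separating pair $(u,v)$ for any two of its elements.
A product $g_1\dotsm g_q$ in $G$ is determined by the answers to the boundedly many questions whether $uw_{g_1}\dotsm w_{g_q}v\in L$.
Each letter of these words is constant or a local function of one factor. Therefore
\[ D_G(q)\le\max_{(u,v)}D_L(sq+|uv|)+\Oh(1)\quad\text{and}\quad F_G(q)=\Oh\Big(\max_{(u,v)}F_L(sq+|uv|)\Big) \]
for non-trivial $G$. This shows $\delta(G)\le\delta(L)$ and $\sigma(G)\le\sigma(L)$.

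Conversely, let $\gamma\ge1$ be larger than all $\delta(G)$.
By Lemma~\ref{lem:groups}~(a) and Theorem~\ref{thm:rate}, $S^1$ has rate $\gamma$.
Remark~\ref{rem:blocks} gives $\delta(L)\le\gamma$.

Finally, let $\gamma\ge1$ be larger than all $\sigma(G)$, and take the expression for the product in $S^1$ from Theorem~\ref{thm:simple}.
Each of its operations has the property in Lemma~\ref{lem:groups}~(b), with a common constant $C\ge1$.
For group products, this holds because passing to a homomorphic image does not increase $\sigma$.
Local operations and selections have formulas that use each argument a bounded number of times,
the latter by the defining formula of the \aop{} in Lemma~\ref{lem:select}; here we use $\sum_i\omega_i^\gamma\le(\sum_i\omega_i)^\gamma$.
By induction on the height, an expression of height at most $\kappa$ with $N$ leaves has formulas of size $\Oh(C^\kappa N^\gamma)$.
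As $N\le n\ell(n)^\kappa$, we obtain $\sigma(L)\le\gamma$.
\end{proof}

\begin{rem}
Over $\Omega_1$, Theorem~\ref{thm:rate} and Lemma~\ref{lem:twogroups} give $D_L(n)\le\log_2n+\Oh(\log_2\log_2n)$
whenever all groups in $S$ are $2$-groups.
\end{rem}

\section{Automata with Output}\label{sec:prefix}

An automaton that writes a symbol in each step requires all prefix products $x_1\dotsm x_i$.
We show that for aperiodic monoids, they can be computed with linear size and fanout two at an additional depth of only $\Oh(\log_2\log_2n)$.
The \textbf{fanout} of a circuit is the largest number of successors of an input wire or a gate.
We allow buffers, i.e., gates that copy their input, and count them in both size and depth.

The following lemma creates copies of a result during its computation.
Held and Spirkl \cite{HS} use this construction for \textsc{Or} trees and trace it back to Lupanov.

\begin{lemma}\label{lem:copies}
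Let a formula over $\{\land,\lor\}$ have depth at most $d$, and let each leaf have its own input wire.
Then $2^d$ copies of its value can be computed with depth at most $d$, fanout at most $2$ and size at most $2(d+1)2^d$.
\end{lemma}
\begin{proof}
For a node at distance $k$ from the root, we provide $2^{d-k}$ copies of its value at depth $d-k$.
For a leaf, we use a complete binary tree with fewer than $2\cdot2^{d-k}$ buffers.
For a gate, we take $2^{d-k}$ copies of the gate, and let each of the $2^{d-k-1}$ copies of a child feed two of them.
At most $2^k$ nodes have distance $k$, so each $k$ contributes at most $2\cdot2^d$ gates.
\end{proof}

\begin{theorem}\label{thm:prefix}
Let $M$ be an aperiodic monoid.
All prefix products of $n$ elements of $M$ can be computed by a circuit of size $\Oh(n)$, fanout $2$ and depth
\[ \log_2n+\Oh(\log_2\log_2n)\,. \]
\end{theorem}
\begin{proof}
By padding, we may assume $n=2^h$. We first allow a slightly larger size.

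\begin{claim}
There is a constant $\lambda$ such that the prefix products can be computed with fanout $2$,
depth $\log_2n+\Oh(\log_2\ell(n))$ and size at most $n\ell(n)^\lambda$.
\end{claim}
\begin{claimproof}
By Corollary~\ref{cor:aperiodic}, there is a constant $K$ such that the product $x_I$ over each dyadic interval $I$ has formulas of depth at most
$d_I:=\log_2|I|+\lceil K\log_2\ell(n)\rceil$.
Each input wire occurs $\ell(n)^{\Oh(1)}$ times in all these formulas together.
Buffer trees of depth $\Oh(\log_2\ell(n))$ therefore give every leaf its own wire.
Lemma~\ref{lem:copies} then provides $2^{d_I}\ge|I|$ copies of $x_I$.
Since $\sum_I|I|=n(h+1)$, the size so far is $n\ell(n)^{\Oh(1)}$.

The binary expansion of $i$ partitions $\{1,\dotsc,i\}$ into at most $h+1$ dyadic intervals of strictly decreasing lengths.
An interval $I$ with last element $b$ is used only if $b\le i<b+|I|$.
So each prefix can use its own copies of the signals $x_I$.
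We multiply them in a balanced tree whose nodes are circuits of constant size and fanout $2$.
This adds depth $\Oh(\log_2\ell(n))$ and total size $\Oh(n\ell(n))$, and the claim holds.
\end{claimproof}

To reach linear size, we use the halving step of Brent and Kung \cite{BK}, as is done in \cite{Khr67,HS}.
It computes the products $x_{2j-1}x_{2j}$, solves the prefix problem for these $n/2$ signals,
and obtains each remaining prefix by at most one further multiplication.
Each signal is used a bounded number of times, so with buffers the step keeps fanout $2$, adds $\Oh(n)$ gates and increases the depth by a constant.
We apply it $t:=\min\{h,\lceil\lambda\log_2\ell(n)\rceil\}$ times, which costs $\Oh(n)$ gates in total and depth $\Oh(\log_2\ell(n))$.
If $t=h$, nothing remains to be done.
Otherwise, the claim solves the remaining instance with at most $2^{-t}n\ell(n)^\lambda\le n$ gates.
\end{proof}

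\begin{corollary}
Fix a counter-free automaton that writes one symbol per step.
Its output on words of length $n$ can be computed with size $\Oh(n)$, fanout $2$ and depth $\log_2n+\Oh(\log_2\log_2n)$.
In particular, these bounds hold for the addition of two $n$-bit numbers.
\end{corollary}
\begin{proof}
Each letter determines an element of the transition monoid.
The $i$th output symbol is a local function of the $i$th letter and the product of the first $i-1$ of these elements.
Apply Theorem~\ref{thm:prefix}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} S. Aaronson, D. Grier, and L. Schaeffer. A quantum query complexity trichotomy for regular languages. In \textit{Proc. FOCS}, 2019. arXiv:1812.04219.
\bibitem{AUP} C. Ahlbach, J. Usatine, and N. Pippenger. Gap theorems for the delay of circuits simulating finite automata. arXiv:1308.2970, 2013.
\bibitem{BCST} D. A. Mix Barrington, K. Compton, H. Straubing, and D. Th\'erien. Regular languages in $\mathrm{NC}^1$. \textit{J. Comput. Syst. Sci.} 44, 1992.
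\bibitem{BH} U. Brenner and A. Hermann. Faster carry bit computation for adder circuits with prescribed arrival times. \textit{ACM Trans. Algorithms} 15(4), 2019. arXiv:1710.08267.
\bibitem{BS} U. Brenner and A. Silvanus. Faster linear-size And-Or path and adder circuits. arXiv:2405.12765, 2024.
\bibitem{BK} R. P. Brent and H. T. Kung. A regular layout for parallel adders. \textit{IEEE Trans. Comput.} 31, 1982.
\bibitem{CFL} A. K. Chandra, S. Fortune, and R. Lipton. Unbounded fan-in circuits and associative functions. \textit{J. Comput. Syst. Sci.} 30, 1985.
\bibitem{Childs} A. M. Childs, R. Kothari, M. Kovacs-Deak, A. Sundaram, and D. Wang. Quantum divide and conquer. arXiv:2210.06419, 2022.
\bibitem{GM} S. G\"oller and A. Manuel. A circuit complexity trichotomy for regular languages. arXiv:2611.03615, 2026.
\bibitem{Grinchuk} M. I. Grinchuk. Sharpening an upper bound on the adder and comparator depths. \textit{J. Appl. Ind. Math.} 3, 2009.
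\bibitem{HS} S. Held and S. T. Spirkl. Binary adder circuits of asymptotically minimum depth, linear size, and fan-out two. \textit{ACM Trans. Algorithms} 14(1), 2018. arXiv:1503.08659.
\bibitem{Khr67} V. M. Khrapchenko. Asymptotic estimation of addition time of a parallel adder. \textit{Problemy Kibernetiki} 19, 1967.
\bibitem{Khr71} V. M. Khrapchenko. A method of obtaining lower bounds for the complexity of $\Pi$-schemes. \textit{Mat. Zametki} 10, 1971.
\bibitem{Krichevskii} R. E. Krichevskii. Complexity of contact circuits realizing a function of logical algebra. \textit{Soviet Physics Doklady} 8, 1964.
\bibitem{LF} R. E. Ladner and M. J. Fischer. Parallel prefix computation. \textit{J. ACM} 27, 1980.
\bibitem{LS} T. Lee and M. Santha. The quantum query complexity of the semigroup product problem. arXiv:2609.39974, 2026.
\bibitem{MP} R. McNaughton and S. Papert. \textit{Counter-Free Automata}. MIT Press, 1971.
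\bibitem{Reichardt} B. W. Reichardt. Reflections for quantum query algorithms. In \textit{Proc. SODA}, 2011.
\bibitem{Schuetzenberger} M. P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \textit{Information and Control} 8, 1965.
\bibitem{Wilke} T. Wilke. Classifying discrete temporal properties. In \textit{Proc. STACS}, 1999.
\end{thebibliography}

\end{document}
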